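\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\I}{\mathbf{I}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\stirling}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}
\title[Intervals of composition-closed classes]{On the large intervals of composition-closed classes of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waldhauser's description of the composition-closed equational classes of Boolean functions is explicit except for the intervals $\I(W^\infty)$ and $\I(W^k)$ and their duals. We determine $\I(W^\infty)$ up to isomorphism: it is the lattice of nonempty order ideals of the free bounded lattice, on no generators, with an additional binary operation lying between meet and join. For the finite intervals we find the first two terms in the asymptotics of $\log_2|\I(W^k)|$.
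\end{abstract}
\maketitle

\section{Introduction}

This paper treats the parts of the lattice of composition-closed classes of Boolean functions that were left without an explicit description in \cite{W}. We begin with the basic notions and an outline of the results; the remaining definitions are in Section~\ref{s:prel}.

A \emph{subfunction} of an $m$-ary function $g$ is a function of the form
\[
f(x_1,\dots,x_n)=g(x_{\psi(1)},\dots,x_{\psi(m)}),
\]
and an \emph{equational class} is a class closed under taking subfunctions. Such a class is \emph{composition-closed} if it contains $f(g_1,\dots,g_n)$ whenever it contains $f,g_1,\dots,g_n$. The composition-closed equational classes of Boolean functions form a lattice $\I$. Those that contain the projections are the clones, which were listed by Post \cite{Post}.

Waldhauser \cite{W} showed that the members of $\I$ generating a given clone $\mathcal C$ form an interval $\I(\mathcal C)$. He listed the elements of this interval, of which there are at most three, for all $\mathcal C$ except the clones $W^2,W^3,\dots,W^\infty$ of $0$-separating functions and their duals. For these he gave a characterization by closure operators, and deduced that $\I(W^\infty)$ has continuum cardinality and that $k+1\le|\I(W^k)|<\infty$ for finite $k$. He asked for a more concrete description, and in particular for the structure of $\I(W^\infty)$ and the asymptotic size of $\I(W^k)$.

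Our first result identifies $\I(W^\infty)$ without any reference to Boolean functions. Call a binary operation $*$ on a lattice a \emph{mean} if
\[
x\wedge y\le x*y\le x\vee y\qquad\text{for all }x,y.
\]
Let $\F$ be the free bounded lattice with a mean on the empty set of generators. Thus $\F$ is built from $\bot$ and $\top$ by $\wedge$, $\vee$ and $*$, and its order is given by a short recursion (Proposition~\ref{p:word}). Theorem~\ref{t:main} states that \emph{$\I(W^\infty)$ is isomorphic to the lattice of nonempty order ideals of $\F$}. It follows that $\I(W^\infty)$ has continuum many automorphisms, that it becomes self-dual when its top is removed, and that it recurs as an interval between any finitely generated member and any larger member.

Our second result, Theorem~\ref{t:count}, is the formula
\begin{equation}\label{e:count}
\log_2|\I(W^k)|=\frac1{k!}\binom{2^k-2}{2^{k-1}-1}\Bigl(1-(1+o(1))\,\varepsilon_k\Bigr)\qquad(k\to\infty),
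\end{equation}
where, with $h=\lceil k/2\rceil$ and $\stirling kh$ the Stirling number of the second kind,
\begin{equation}\label{e:eps}
\varepsilon_k=
\begin{cases}
2e^{-1/2}\binom kh\,2^{-2^h},&\text{if $k$ is even;}\\[3pt]
4e^{-1}\stirling kh\,2^{-2^h},&\text{if $k$ is odd.}
\end{cases}
\end{equation}

The study begun in \cite{W} was continued in \cite{ACW}, on the semigroup of equational classes, and in \cite{W2}, on maximal and minimal classes over larger domains. The classes considered here are also examples of clonoids. Sparks \cite{Sp} determined when there are finitely, countably or continuum many clonoids with a Boolean target. Lehtonen \cite{L} described the Boolean clonoids whose target contains a near-unanimity function by means of the ideals of the minorant-minor order, which up to duality is the order $\sqsubseteq$ of \cite{W}. These works reduce classification problems to a poset; we determine the isomorphism type of that poset on $W^\infty$, and count the ideals of its finite pieces. The sources of our methods are indicated where they are used.

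In Section~\ref{s:prel} we translate the problem into the language of matrices and describe $\F$. Section~\ref{s:char} gives three conditions that force a lattice to be isomorphic to $\F$, and in Section~\ref{s:inf} we verify them for matrices. Section~\ref{s:fin}, which does not depend on these two sections, proves \eqref{e:count}. Section~\ref{s:concl} records what remains open.

\section{Preliminaries}\label{s:prel}

We write $[k]=\{1,\dots,k\}$. An \emph{ideal} always means an order ideal (down-set), even in a lattice.

\subsection{Zeros of functions}

Let $2\le k\le\infty$; for $k=\infty$ the words ``at most $k$'' impose no restriction. We view a set of zeros of a Boolean function as the set of rows of a matrix. The clone $W^k$ consists of the functions for which every matrix of at most $k$ zeros has a zero column. Let $w_\infty$ be implication, whose only zero is $(1,0)$. For finite $k$, let $w_k$ be the $(k+2)$-ary function whose zeros are the vectors with exactly two entries $1$, one of them in the first position. Finally, $f\in Z_k\K$ means that every set of at most $k$ zeros of $f$ consists of zeros of a single function in $\K$ of the same arity as $f$.

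\begin{theorem}[{\cite[Theorems 5.5 and 6.4]{W}}]\label{t:W}
Let $2\le k\le\infty$. A class $\K$ belongs to $\I(W^k)$ iff it is equational, $w_k\in\K\subseteq W^k$ and $Z_k\K=\K$.
\end{theorem}

\subsection{Matrices}

A \emph{matrix} is a map $A\colon R_A\times C_A\to\{0,1\}$, where the sets $R_A$ of rows and $C_A$ of columns are finite and nonempty. We write $A\le B$ if there are maps $\varphi\colon R_A\to R_B$ and $\psi\colon C_B\to C_A$ such that
\[
A(r,\psi c)=B(\varphi r,c)\qquad(r\in R_A,\ c\in C_B).
\]
In other words, every column of $B$, pulled back along $\varphi$, is a column of $A$. Such pairs $(\varphi,\psi)$ are known as morphisms of Chu spaces \cite{Barr}. The relation $\le$ is a quasiorder, and repeating rows or columns gives an equivalent matrix. If $A\le B$ and $B$ has a zero column, then so does $A$.

Let $\PP=\PP_\infty$ be the poset of equivalence classes of matrices with a zero column, and let $\PP_k$ consist of the classes having a representative with at most $k$ rows. We use the same letter for a matrix and its class. The least element $\bot$ of $\PP$ consists of the matrices that also have a constant $1$ column. The greatest element $\top$ consists of those that also have a zero row.

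The next proposition restates Theorem~\ref{t:W}; compare \cite[Remark 5.3 and the proof of Theorem 6.5]{W} and \cite{L}.

\begin{proposition}\label{p:ideals}
For $2\le k\le\infty$, the lattice $\I(W^k)$ is isomorphic to the lattice of nonempty ideals of $\PP_k$.
\end{proposition}

\begin{proof}
A vector $\mathbf a$ is a zero of $g(x_{\psi(1)},\dots,x_{\psi(m)})$ iff $\mathbf a\circ\psi$ is a zero of $g$. This gives the following fact.
\begin{itemize}
\item[($\dagger$)] The rows of $A$ are zeros of a single subfunction of $g$ iff $A\le B$ for some matrix $B$ of zeros of $g$. One can take $B$ with no more rows than $A$.
\end{itemize}
For $\K\in\I(W^k)$, let $D(\K)\subseteq\PP_k$ consist of the matrices formed by at most $k$ zeros of a member of $\K$. By ($\dagger$) this is a nonempty ideal. For a nonempty ideal $D$, let $\K(D)$ consist of the functions all of whose matrices of at most $k$ zeros lie in $D$. This class is contained in $W^k$, is closed under $Z_k$, and is equational by ($\dagger$). It contains $w_k$, because every matrix of at most $k$ zeros of $w_k$ represents $\bot$. So $\K(D)\in\I(W^k)$.

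Both maps preserve inclusion. By ($\dagger$), $\K\subseteq\K(D(\K))\subseteq Z_k\K=\K$. If $A\in D$ has at most $k$ rows, then the function whose zeros are the rows of $A$ lies in $\K(D)$. Hence $D(\K(D))=D$.
\end{proof}

From now on all matrices are assumed to have a zero column.

\subsection{Lattices with a mean}

Our lattices have bounds $\bot$ and $\top$. Homomorphisms preserve the bounds, and sublattices and generating sets contain them. Lattices with a mean form a variety, and $\F$ is its free algebra on the empty set. Whitman's solution of the word problem for free lattices \cite{Wh} adapts to $\F$ as follows.

\begin{proposition}\label{p:word}
Let $s,t$ be terms built from $\bot,\top$ by $\wedge,\vee,*$. Then $s\le t$ in $\F$ iff one of the following holds:
\begin{enumerate}
\item $s$ is $\bot$; or $s$ is $s_1\wedge s_2$ and $s_i\le t$ for some $i$; or $s$ is $s_1\vee s_2$ or $s_1*s_2$, and $s_i\le t$ for both $i$;
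\item $t$ is $\top$; or $t$ is $t_1\vee t_2$ and $s\le t_i$ for some $i$; or $t$ is $t_1\wedge t_2$ or $t_1*t_2$, and $s\le t_i$ for both $i$;
\item $s$ is $s_1*s_2$, $t$ is $t_1*t_2$, and $s_i\le t_i\le s_i$ for both $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use (1)--(3) as a recursive definition of a relation $\le$ on terms. It is reflexive, and each of its instances holds in every lattice with a mean. If it is transitive, then the terms modulo the induced equivalence form a lattice with a mean, and the proposition follows.

Let $r\le s\le t$, and use induction on the total length. If $r\le s$ comes from (1), or $s\le t$ from (2), then the same rule gives $r\le t$. Otherwise $s$ is not a constant. If $s$ is $s_1\wedge s_2$ or $s_1\vee s_2$, or if $s$ is $s_1*s_2$ and (3) is not used, then $r\le s_i\le t$ for some $i$. If (3) is used only for $r\le s$, then $r_i\le s_i\le t$ for both $i$, and (1) applies. The case where it is used only for $s\le t$ is dual. If it is used twice, then (3) gives $r\le t$.
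\end{proof}

\section{Recognizing the lattice $\F$}\label{s:char}

Let $L$ be a lattice. A pair $(a,b)$ is a \emph{join cover} of $x$ if $x\le a\vee b$. It is \emph{nontrivial} if $x\nleq a$ and $x\nleq b$. A \emph{refinement} of it is a join cover $(a',b')$ of $x$ with $a'\le a$ and $b'\le b$. Meet covers and their refinements are defined dually. Refinement of covers is a standard tool in the theory of free and projective lattices \cite{FJN,FN}. We combine it with an extension property in the manner of Fra\"{\i}ss\'e.

A finite set $S\subseteq L$ containing $\bot$ and $\top$ is \emph{stable} if every join or meet cover in $L$ of an element of $S$ has a refinement in $S$. Only nontrivial covers need to be checked. A sublattice is \emph{stable} if it is generated by a stable set. We say that $p$ \emph{has type $(u,v)$ over} a set $S$ if $u\le p\le v$ and
\begin{itemize}
\item[(T1)] for $s\in S$, $p\le s$ implies $v\le s$, and $s\le p$ implies $s\le u$;
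\item[(T2)] every nontrivial join cover of $p$ in $L$ is a join cover of $v$, and every nontrivial meet cover of $p$ in $L$ is a meet cover of $u$.
\end{itemize}
We consider the following conditions on $L$, the first of which is Whitman's.
\begin{itemize}
\item[(F1)] If $a\wedge b\le c\vee d$, then $a\le c\vee d$, $b\le c\vee d$, $a\wedge b\le c$ or $a\wedge b\le d$.
\item[(F2)] $\bot\ne\top$, and $L$ is the union of a chain $\{\bot,\top\}=S_1\subseteq S_2\subseteq\cdots$ of stable sets with $|S_{n+1}\setminus S_n|\le1$.
\item[(F3)] For all $u<v$ and all finite $S\subseteq L$, some element has type $(u,v)$ over $S$.
\end{itemize}

\begin{lemma}\label{l:stable}
If $L$ satisfies {\rm(F1)}, then every finite subset of a stable sublattice $K$ is contained in a stable generating set of $K$.
\end{lemma}

\begin{proof}
By duality and iteration, it is enough to show that the closure of a stable set $S$ under meets is stable. Let $x=s_1\wedge\dots\wedge s_r$ with $s_i\in S$. By (F1), a nontrivial join cover of $x$ is a join cover of some $s_i$, so it has a refinement in $S$. A meet cover of $x$ is a meet cover of each $s_i$. If $(a_i,b_i)$ is a refinement in $S$ for $s_i$, then $(\bigwedge a_i,\bigwedge b_i)$ is a refinement for $x$.
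\end{proof}

We write $K[p]$ for the sublattice generated by $K\cup\{p\}$. The next lemma says that an element of type $(u,v)$ is inserted freely between $u$ and $v$.

\begin{lemma}\label{l:free}
Let $L$ satisfy {\rm(F1)}, let $K$ be a stable sublattice, and let $u<v$ in $K$. If $p$ has type $(u,v)$ over a generating set of $K$, then
\begin{enumerate}
\item $p$ has type $(u,v)$ over $K$, and $p\notin K$;
\item $K[p]$ is stable;
\item for every lattice homomorphism $\eta\colon K\to M$ and every $m\in M$ with $\eta u\le m\le\eta v$, there is an extension of $\eta$ to $K[p]$ sending $p$ to $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set of those $s$ for which $p\le s$ implies $v\le s$ is closed under meets, and by (T2) under joins. So it contains $K$; the other half of (T1) is dual. If $p$ were in $K$, then (T1) would give $v\le p\le u$.

(2) Take a stable generating set $S$ of $K$ containing $u$ and $v$. By (T2), $S\cup\{p\}$ is stable.

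(3) For a lattice term $t$ in the letters $K\cup\{p\}$, let $\bar t\in M$ be its value when $x\in K$ is replaced by $\eta x$ and $p$ by $m$. We must show that $s\le t$ in $L$ implies $\bar s\le\bar t$.

First we prove this for all letters $s\in K$, by induction on $t$. It is clear if $t$ is a letter from $K$ or a meet. If $t=p$, then $s\le u$, so $\eta s\le m$. If $t=t_1\vee t_2$, then by Lemma~\ref{l:stable} the cover $(t_1,t_2)$ of $s$ has a refinement $(a,b)$ in $K$, and $\eta s\le\eta a\vee\eta b\le\bar t_1\vee\bar t_2$.

Next let $s=p$, and again use induction on $t$. If $t$ is a letter from $K$, or a join giving a nontrivial cover of $p$, then $v\le t$, so $m\le\eta v\le\bar t$ by the previous paragraph. The other cases are immediate.

By duality the claim also holds when $t$ is a letter. The general case follows by induction on the total length: it is immediate if $s$ is a join or $t$ is a meet, and otherwise we apply (F1).
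\end{proof}

\begin{theorem}\label{t:char}
A lattice satisfying {\rm(F1)--(F3)} is isomorphic to the lattice $\F$.
\end{theorem}

\begin{proof}
We construct a mean on the given lattice $L$ that makes it free. At each moment we have a stable sublattice $K$, and $x*y\in K$ has been defined for finitely many ordered pairs of distinct elements of $K$. Initially $K=\{\bot,\top\}$ and nothing is defined. In a \emph{step} we take $x\ne y$ in $K$ with $x*y$ undefined, and an element $p$ of type $(x\wedge y,x\vee y)$ over $K$. We then put $x*y=p$ and replace $K$ by $K[p]$. By (F3) and Lemma~\ref{l:free}, a step can be made for any such pair, it keeps $K$ stable, and $x\wedge y<p<x\vee y$.

Let $n$ be least with $S_{n+1}\nsubseteq K$, say $S_{n+1}=S_n\cup\{z\}$. We claim that $z$ can be brought into $K$ in two steps. Let $S\supseteq S_n$ be a finite generating set of $K$, and put
\[
u=\bigvee\{b\wedge c:b,c\in S,\ b\wedge c\le z\},\qquad
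v=\bigwedge\{b\vee c:b,c\in S,\ z\le b\vee c\}.
\]
Then $u<z<v$. A nontrivial cover of $z$ has a refinement in $S_{n+1}$. This refinement cannot involve $z$, so it lies in $S$. Hence $z$ has type $(u,v)$ over $S$. By Lemma~\ref{l:free}, $K[z]$ is stable, and there is a retraction $\rho\colon K[z]\to K$ with $\rho z=v$.

The difficulty is that $u*v$ may be defined already. However, the sequence $v>u*v>u*(u*v)>\cdots$ must break off, so there is $a\in K$ with $u<a\le v$ and $u*a$ undefined. Since $\rho(a\wedge z)=a$, we have $u<a\wedge z$. Choose $q$ of type $(u,a\wedge z)$ over $K[z]$.

Then $q$ has type $(u,a)$ over $K$; only the conditions involving $a$ need checking. If $q\le s\in K$, then $a\wedge z\le s$, and applying $\rho$ gives $a\le s$. A nontrivial join cover $(b,c)$ of $q$ is a nontrivial join cover of $a\wedge z$. By (F1) it is a join cover of $a$ or a nontrivial join cover of $z$, and in the latter case $a\le v\le b\vee c$ as well. So we may put $u*a=q$.

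Now $q*v$ is undefined, as $q\notin K$. Moreover $z\nleq q$, since otherwise (T1) for $q$ would give $z\le u$. As $u\le q\le z$, it follows that $z$ has type $(q,v)$ over $S\cup\{q\}$, hence over $K[q]$. So we may put $q*v=z$, and the claim is proved.

We alternate these double steps with steps for the first available pair in a fixed enumeration of $L^2$. Putting also $x*x=x$, we obtain a mean on all of $L$, and $(L,*)$ is generated by $\bot$ and $\top$. Let $M$ be any lattice with a mean. By Lemma~\ref{l:free}(3) we can build a lattice homomorphism $\eta\colon L\to M$ step by step so that $\eta(x*y)=\eta x*\eta y$. Thus $(L,*)$ has exactly one homomorphism to every lattice with a mean, so it is isomorphic to $\F$.
\end{proof}

\section{The structure of $\I(W^\infty)$}\label{s:inf}

We verify (F1)--(F3) for $\PP$, using the usual sum and product of Chu spaces. The matrix $A+B$ has rows $R_A\sqcup R_B$ and columns $C_A\times C_B$; its column $(a,b)$ is column $a$ of $A$ placed on top of column $b$ of $B$. The matrix $A\times B$ has rows $R_A\times R_B$ and columns $C_A\sqcup C_B$; its row $(a,b)$ is row $a$ of $A$ followed by row $b$ of $B$. Both have a zero column, and directly from the definition of $\le$ they are the join and the meet of $A$ and $B$. So $\PP$ is a lattice. (For categorical forms of Whitman's condition, see Joyal \cite{J}.)

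\begin{lemma}\label{l:F1}
The lattice $\PP$ satisfies {\rm(F1)}.
\end{lemma}

\begin{proof}
Let $A\times B\le C+D$ with row map $\varphi$. We may assume that $A,B\ne\bot$, that $C,D\ne\top$, and that the image of $\varphi$ meets both $R_C$ and $R_D$; otherwise one of the four conclusions is immediate. Identify columns with their supports. A column of $A\times B$ is an \emph{$A$-column} $a\times R_B$ or a \emph{$B$-column} $R_A\times b$, where $a\in C_A$ and $b\in C_B$. The empty set is of both kinds, and every nonempty $A$-column meets every nonempty $B$-column.

For $c\in C_C$ and $d\in C_D$, put $\hat c=\varphi^{-1}(c)$ and $\hat d=\varphi^{-1}(d)$. These sets are disjoint, and $\hat c\cup\hat d$ is a column of $A\times B$. So are $\hat c$ and $\hat d$, because $C$ and $D$ have zero columns. Since $C$ and $D$ have no zero row, some $\hat c_0$ and some $\hat d_0$ are nonempty. Say $\hat c_0$ is an $A$-column. Then every $\hat d$, being disjoint from $\hat c_0$, is an $A$-column, and so is every $\hat c$, being disjoint from $\hat d_0$.

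If a union $\hat c\cup\hat d$ of two $A$-columns is a $B$-column, then it is empty or equals $R_A\times R_B$, and the latter is excluded by $B\ne\bot$. So every $\hat c\cup\hat d$ is an $A$-column. For any fixed $r_0\in R_B$, the map $r\mapsto\varphi(r,r_0)$ now shows that $A\le C+D$.
\end{proof}

\begin{lemma}\label{l:F2}
The lattice $\PP$ satisfies {\rm(F2)}.
\end{lemma}

\begin{proof}
A zero row of $A+B$, or a constant $1$ column of $A\times B$, comes from $A$ or from $B$. Hence $\{\bot,\top\}$ is stable. Let the \emph{size} of an element of $\PP$ be the least value of $|R_X|+|C_X|$ over its representatives $X$. List the elements other than $\bot,\top$ in order of size. It suffices to show that every nontrivial cover $(A,B)$ of a matrix $X$ has a refinement $(A',B')$ by proper submatrices of $X$.

Let $X\le A+B$ by $(\varphi,\psi)$. The sets $R_1=\varphi^{-1}(R_A)$ and $R_2=\varphi^{-1}(R_B)$ are nonempty, as the cover is nontrivial. The restriction of the column $\psi(a,b)$ to $R_1$ depends only on $a$. Let $A'$ have rows $R_1$, and these restrictions, without repetition, as columns. Define $B'$ similarly on $R_2$. Then $A'\le A$, $B'\le B$ and $X\le A'+B'$.

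Let $A\times B\le X$ by $(\varphi,\psi)$. Fix a zero column $z$ of $X$, and split the other columns into $C_1$ and $C_2$ according as $\psi$ sends them to $C_A$ or to $C_B$. Since $z$ can be sent to the zero column of either factor, nontriviality implies that $C_1$ and $C_2$ are nonempty. The restriction of the row $\varphi(a,b)$ to $C_1\cup\{z\}$ depends only on $a$. Let $A'$ have columns $C_1\cup\{z\}$, and these restrictions, without repetition, as rows. Define $B'$ similarly on $C_2\cup\{z\}$. Then $A\le A'$, $B\le B'$ and $A'\times B'\le X$.
\end{proof}

\begin{lemma}\label{l:F3}
The lattice $\PP$ satisfies {\rm(F3)}.
\end{lemma}

\begin{proof}
Let $U\le V$ by $(\varphi_0,\psi_0)$, and let $S$ be a finite set of matrices, each with at most $m$ rows and at most $m$ columns. For $r\in R_U$ and $c\in C_V$ put $E(r,c)=U(r,\psi_0c)=V(\varphi_0r,c)$. Consider the block matrix
\[
G=\left(\begin{array}{c|ccc}
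E&U&\cdots&U\\ \hline
V&&&\\
\vdots&&Q&\\
V&&&
\end{array}\right)
\]
with $N$ copies of $U$ and of $V$. It has \emph{old} rows $R_U$ and \emph{new} rows $R_V\times[N]$, and \emph{old} columns $C_V$ and \emph{new} columns $C_U\times[N]$. The old rows show that $U\le G$, and the old columns show that $G\le V$. We choose $Q$ so that the following hold.
\begin{itemize}
\item[(a)] For any set of at most $m$ new rows, any $c\in C_U$ and any $\delta\in\{0,1\}$, some column $(c,j)$ equals $\delta$ on all these rows. For any set of at most $m$ new columns and any $r\in R_V$, some row $(r,i)$ vanishes on all these columns.
\item[(b)] No new column equals $g_1+g_2-g_3$, as an integer vector, where $g_1,g_2,g_3$ are among the other columns of $G$. The same holds for rows.
\end{itemize}
For a uniformly random $Q$, these fail with probabilities $O(N^m(1-2^{-m})^N)$ and $O(N^42^{-N})$, respectively. So a suitable $Q$ exists for large $N$. We show that $G$ has type $(U,V)$ over $S$.

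(T1) Let $X\in S$. If $X\le G$, then $X\le G'$, where $G'$ consists of at most $m$ rows of $G$. Send the old rows of $G'$ to themselves and its new rows to a fixed row of $U$. By (a), every column of $U$ pulls back to a column of $G'$, so $X\le U$. If $G\le X$, then $G''\le X$, where $G''$ consists of at most $m$ columns of $G$. Send the old columns of $G''$ to themselves and its new columns to a zero column of $V$. By (a) this gives $V\le G''\le X$.

(T2) Let $G\le A+B$ by $(\varphi,\psi)$ be a nontrivial cover. The column $\psi(a,b)$ has the form $\hat a+\hat b$, where $\hat a$ depends only on $a$ and is supported on $\varphi^{-1}(R_A)$, and similarly for $\hat b$. Since $\varphi^{-1}(R_A)\neq\emptyset$, and $A$ has a zero column but no zero row, $\hat a$ takes at least two values. So does $\hat b$. Given $a,b$, choose $a',b'$ with $\hat a'\ne\hat a$ and $\hat b'\ne\hat b$. Then
\begin{equation}\label{e:square}
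\hat a+\hat b=(\hat a+\hat b')+(\hat a'+\hat b)-(\hat a'+\hat b'),
\end{equation}
and the three vectors on the right differ from the one on the left. By (b), $\psi$ takes only old columns as values. Restricting to one copy of $V$ gives $V\le A+B$.

Finally let $A\times B\le G$ by $(\varphi,\psi)$ be a nontrivial cover. Now the row $\varphi(a,b)$ has the form $\hat a+\hat b$, with supports in $\psi^{-1}(C_A)$ and $\psi^{-1}(C_B)$. Suppose that $\hat a$ takes only one value. Then the columns of $A$ in the image of $\psi$ are constant, hence zero, as $A\ne\bot$. Using the zero column of $B$ in their place gives $B\le G$, a contradiction. So $\hat a$, and likewise $\hat b$, takes at least two values. By \eqref{e:square} and (b), $\varphi$ takes only old rows as values. Restricting to one copy of $U$ gives $A\times B\le U$.
\end{proof}

These three lemmas, Theorem~\ref{t:char} and Proposition~\ref{p:ideals} give our first main result.

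\begin{theorem}\label{t:main}
The poset $\PP$ is isomorphic to $\F$, and $\I(W^\infty)$ is isomorphic to the lattice of nonempty ideals of $\F$.
\end{theorem}

\begin{corollary}
The following hold.
\begin{enumerate}
\item The lattice $\I(W^\infty)\setminus\{W^\infty\}$ is isomorphic to its order dual.
\item The lattice $\I(W^\infty)$ has at least continuum many automorphisms.
\item The free bounded lattice on countably many generators embeds into $\PP$, and has $\PP$ as a retract.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The axioms of a mean are self-dual, so $\F$ has an order-reversing bijection. Composing it with complementation reverses inclusion on the nonempty proper ideals.

(2) Let $*$ be the mean on $\PP$ constructed in Theorem~\ref{t:char}. Choose any family of two-element sets $\{x,y\}$, and interchange the values $x*y\ne y*x$ for its members. The resulting mean $*'$ arises from the same construction, so there is an isomorphism $(\PP,*)\to(\PP,*')$. This is an automorphism of $\PP$ that determines $*'$. Distinct automorphisms of $\PP$ act differently on ideals.

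(3) Adjoin elements of type $(\bot,\top)$ one after another. By Lemma~\ref{l:free} they generate a sublattice freely. Now let $\theta$ be a homomorphism from the free lattice onto $\PP$. We build a section $\eta$ of $\theta$ along the steps of Theorem~\ref{t:char}: an adjoined element $p$ of type $(u,v)$ is sent to $(m\vee\eta u)\wedge\eta v$, where $\theta m=p$.
\end{proof}

The last result of this section is in the spirit of the fractal property of the homomorphism order of graphs \cite{FHLN}. Here the copy is an entire interval.

\begin{theorem}
Let $\K\subsetneq\mathcal L$ be members of $\I(W^\infty)$, and let $\K$ be finitely generated as a composition-closed equational class. Then $[\K,\mathcal L]$ has a subinterval isomorphic to $\I(W^\infty)$.
\end{theorem}

\begin{proof}
The ideal $D(\K)$ is generated by a finite set $S$, namely $\bot$ and the zero sets of the nonconstant generators of $\K$. Take $v\in D(\mathcal L)\setminus D(\K)$. Choose $a$ of type $(\bot,v)$ over $S\cup\{v\}$; by (T1), $a\notin D(\K)$ and $a<v$. Choose $b$ of type $(a,v)$ over $\{a,v\}$; then $a<b<v$. By (T2), $a$ is meet-irreducible and $b$ is join-irreducible.

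The lattice $[a,b]$ inherits (F1) and (F3). To verify (F2), take the chain $(S_n)$ for $\PP$ and put
\[
S_n'=\{a\vee s:s\in S_n,\ s\le b\}\cup\{b\wedge s:s\in S_n,\ s\ge a\}.
\]
These sets start from $\{a,b\}$, grow by at most one element at a time, and exhaust $[a,b]$. By duality it is enough to refine a nontrivial cover $(c,d)$ in $[a,b]$ of an element $a\vee s\in S'_n$. A join cover is also a join cover of $s$. If $(c',d')$ refines it in $S_n$, we take $(a\vee c',a\vee d')$. For a meet cover, (F1) gives $c\wedge d\le a$ or $c\wedge d\le s$. The former would force $c=a$ or $d=a$, making the cover trivial. So $(c,d)$ is a meet cover of $s$. If $(c',d')$ refines it in $S_n$, we take $(b\wedge c',b\wedge d')$.

Thus $[a,b]\cong\F\cong\PP$. The ideal $D_0=D(\K)\cup\{x:x\le b,\ x\ngeq a\}$ is disjoint from $[a,b]$. The ideals between $D_0\cup\{a\}$ and $D_0\cup[a,b]$ are exactly the unions of $D_0$ with the nonempty ideals of $[a,b]$, and they lie between $D(\K)$ and $D(\mathcal L)$.
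\end{proof}

\section{The size of $\I(W^k)$}\label{s:fin}

In this section $k$ is finite and large. Let $X$ be the set of nonempty proper subsets of $[k]$, and put
\[
n=|X|=2^k-2,\qquad M=\frac1{k!}\binom n{n/2},\qquad h=\lceil k/2\rceil.
\]
For $x\subseteq X$, let $A_x$ be the matrix with rows $[k]$ whose columns are the characteristic vectors of the members of $x\cup\{\emptyset\}$. These matrices represent exactly the elements of $\PP_k\setminus\{\bot\}$. We have $A_x\le A_y$ iff some $\varphi\colon[k]\to[k]$ satisfies $\varphi^{-1}(Y)\in x\cup\{\emptyset\}$ for all $Y\in y$. Hence a nonempty ideal $D$ of $\PP_k$ is determined by the family $\{x:A_x\in D\}$, which is closed under supersets and invariant under the permutations of $[k]$. Our problem is therefore a relative of Dedekind's problem, and the main term $M$ is the analogue of Kleitman's estimate \cite{Kl}. The second term comes from the non-injective maps $\varphi$.

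We need two families of subsets of $X$. Let $\T_1$ consist of the sets $\{Y\in X:Y\supseteq J\}$, where $J\subseteq[k]$ and $|J|=h$. Let $\T_2$ have one member for each partition of $[k]$ into $h$ blocks, namely the set of all $Y\in X$ that are unions of blocks. The members of $\T_i$ have size $\tau_i$, where
\[
|\T_1|=\binom kh,\quad\tau_1=2^{k-h}-1,\qquad|\T_2|=\stirling kh,\quad\tau_2=2^h-2.
\]
In both cases $|\T_i|\le k^k$ and $\sqrt n/2\le\tau_i\le2\sqrt n$, and two members of $\T_i$ share at most $\tau_i/2$ elements. Put
\[
\E_1=\{x:x\cap T=\emptyset\text{ for some }T\in\T_1\},\qquad
\E_2=\{x:x\supseteq T\text{ for some }T\in\T_2\}.
\]

Let $\pi_i$ be the probability that a uniformly random $x\subseteq X$ of size $n/2$ lies in $\E_i$. Such an $x$ contains (or avoids) a given set of size $\tau\le n/2$ with probability $2^{-\tau}\prod_{j<\tau}(1-\frac j{n-j})\le 2^{-\tau}$. The pairs of members of $\T_i$ contribute at most $k^{2k}2^{-3\tau_i/2}$ in the Bonferroni inequality, so
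\[
\pi_i\sim|\T_i|\,2^{-\tau_i}e^{-\tau_i^2/(2n)}.
\]
Since $\stirling kh\ge h^{k-h}$, comparison with \eqref{e:eps} gives
\begin{equation}\label{e:min}
\varepsilon_k\sim\pi_1=o(\pi_2)\quad(k\text{ even}),\qquad
\varepsilon_k\sim\pi_2=o(\pi_1)\quad(k\text{ odd}).
\end{equation}

\begin{proposition}\label{p:lower}
The poset $\PP_k\setminus\{\bot\}$ has an antichain of size at least $(1-(1+o(1))\varepsilon_k)M$.
\end{proposition}

\begin{proof}
For $1\le j<k$ put
\[
t_j=\begin{cases}
1,&\text{if $j<h$, or $j=h$ and $k$ is even;}\\
2,&\text{if $j=h$ and $k$ is odd;}\\
2^{11},&\text{if }h<j<h+10;\\
\frac38\,2^j,&\text{if }j\ge h+10.
\end{cases}
\]
A subset of $J\subseteq[k]$ is a \emph{missing trace} of $x$ on $J$ if it is not of the form $Y\cap J$ with $Y\in x\cup\{\emptyset\}$. Call a set $x$ of size $n/2$ \emph{bad} if for some $j<k$ one of the following holds:
\begin{itemize}
\item[(i)] on some $j$-element set $J$, there are at least $t_j$ missing traces of $x$, and $J$ is one of them;
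\item[(ii)] for some partition of $[k]$ into $j$ blocks, fewer than $t_j$ of the $2^j$ unions of blocks lie outside $x\cup\{\emptyset\}$.
\end{itemize}

Let $|x|=|y|=n/2$, and let $A_x\le A_y$ by a map $\varphi$ with image $J$. Taking preimages maps the subsets of $J$ bijectively onto the unions of fibres of $\varphi$, and it maps the traces of $y$ into $x\cup\{\emptyset\}$. In particular $J$ is a missing trace of $y$. So if $|J|<k$, then $y$ satisfies (i) or $x$ satisfies (ii). If $|J|=k$, then $x$ and $y$ are in the same orbit. Thus the orbits of the sets that are not bad give an antichain. It remains to show that a random $x$ is bad with probability at most $(1+o(1))\varepsilon_k$.

Note that $t$ prescribed missing traces on a $j$-element set exclude at least $t2^{k-j}-1$ prescribed elements from $x$. Also, (ii) is impossible when $t_j=1$, because $[k]\notin x$.

Consider first $j\le h$. For even $k$ the bad sets so obtained are those in $\E_1$. For odd $k$, condition (ii) describes $\E_2$, while (i) has probability at most $2^{O(k)}2^{-2^h}=o(\varepsilon_k)$.

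For $h<j<h+10$ we have $t_j2^{k-j}\ge2^{h+1}$ and $2^j\ge2^{h+1}$. So both (i) and (ii) have probability at most $2^{O(k\log k)}2^{-2^{h+1}}=o(\varepsilon_k)$.

For $j\ge h+10$ we take $x$ uniformly among all subsets of $X$, at the cost of a factor $n+1$. For a fixed set or partition, the quantities in (i) and (ii) are sums of $2^j$ independent indicators. Their means are at most $2^j/4+1$ and exactly $2^j/2$, respectively. By Hoeffding's inequality, each of the two events has probability at most $\exp(-2\cdot2^j/81)\le\exp(-25\cdot2^h)$. The total is again $o(\varepsilon_k)$.
\end{proof}

For the upper bound we need a variant of Sapozhenko's graph container lemma \cite{Sa} that allows edge weights and a few irregular vertices. The three steps of the proof are his; we follow the exposition in \cite{Ga}. Another version for irregular graphs appears in \cite{JPS}. We write $N(B)$ for the neighbourhood of $B$, and the \emph{weight} of a vertex is the total weight of its edges.

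\begin{lemma}\label{l:container}
Let $n$ be large, let $\Delta\ge n^3$ be an integer, and let $n/2\le d\le n$. Consider a bipartite graph with parts $U,V$, with at most $2^{3\sqrt n}\Delta$ vertices, degrees at most $n$, and edge weights in $[\frac12,2]$. Suppose that all but at most $\Delta/n^3$ vertices are \emph{regular}: they have degree at least $n/4$, lie on no $4$-cycle, and have weight at least $d-\frac12$ if in $U$, and at most $d-1$ if in $V$. Then one can assign to each $B\subseteq U$ a set $S(B)$ with $B\subseteq S(B)\subseteq U$ so that
\[
\sum_{(S,g)}2^{|S|-g}\le2^\Delta,
\]
where the sum is over the distinct pairs of the form $(S(B),|N(B)|)$.
\end{lemma}

\begin{proof}
All implied constants are absolute. Given $B$, put
\[
G=N(B),\quad C=\{x\in U:N(x)\subseteq G\},\quad g=|G|,\quad t=g-|C|+\Delta,
\]
and let $\nabla$ be the set of edges between $G$ and $U\setminus C$. Adding up the weights of the edges at $G$ gives
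\[
(d-\tfrac12)|C|+\tfrac12|\nabla|\le(d-1)g+O(\Delta/n^2).
\]
Hence $t\ge\Delta/2$ and $g+|\nabla|\le2nt$. We treat together all $B$ with given $g$ and $t$.

\emph{Step 1.} Call $y\in G$ \emph{inner} if $y$ and its neighbours are regular and at least $n/8$ of these neighbours lie in $C$. At most $8|\nabla|/n+O(\Delta/n^2)=O(t)$ vertices of $G$ are not inner. An inner vertex shares a neighbour in $C$ with at least $n^2/40$ vertices of $G$. Choose $Y\subseteq G$ by taking each vertex independently with probability $40n^{-2}\ln n$, and put $F=N(N(Y)\cap C)\subseteq G$. An inner vertex is outside $F$ with probability at most $1/n$. By Markov's inequality we can fix $Y$ so that $|G\setminus F|=O(t)$, while $Y$ and the set of edges of $\nabla$ at $Y$ have size $O(tn^{-1}\ln n)$. These last two sets determine $F$.

\emph{Step 2.} Put $\ell=n^{3/4}$. As long as some $x\in C$ has more than $\ell$ neighbours outside $F$, add $N(x)$ to $F$. This happens $O(t/\ell)$ times. Let $S\supseteq C$ be the set of vertices of $U$ that now have at most $\ell$ neighbours outside $F$. A regular vertex of $S\setminus C$ lies on at least $n/5$ edges of $\nabla$, so $|S\setminus C|=O(t)$. As long as some $y\in V\setminus G$ has more than $\ell$ neighbours in $S$, remove $N(y)$ from $S$. This too happens $O(t/\ell)$ times. Finally, add to $F$ all vertices of $V$ with more than $\ell$ neighbours in $S$.

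We still have $C\subseteq S$ and $F\subseteq G$. Every edge between $S$ and $V\setminus F$ has an end in $S\setminus C$ or in $G\setminus F$, and each vertex lies on at most $\ell$ such edges. So there are $O(\ell t)$ of them. This bounds $|N(S)\setminus F|$, and adding up the weights at $S$ bounds $|S|$:
\begin{equation}\label{e:SF}
|N(S)\setminus F|=O(\ell t),\qquad|S|\le|F|+O(tn^{-1/4}).
\end{equation}
The pair $(S,F)$ is determined by four sets of $O(t/\ell)$ vertices or edges, each chosen from at most $2n2^{3\sqrt n}t$ objects. So there are at most $2^{O(tn^{-1/4})}$ such pairs.

\emph{Step 3.} Put $\gamma=1/(10\log_2n)$. If $|F|\le g-\gamma t$, let $S(B)=S$. By \eqref{e:SF}, $|S(B)|-g\le-\gamma t+O(tn^{-1/4})$. Otherwise let $S(B)=C$, so that $|S(B)|-g=\Delta-t$. In this case $G\setminus F$ is a subset of $N(S)\setminus F$ of size less than $\gamma t$. Given $(S,F)$, by \eqref{e:SF} there are at most $n^{\gamma t}=2^{t/10}$ possibilities for $G$, and hence for $C$.

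The contribution of the given $g$ and $t$ to the sum is thus at most
\[
2^{O(tn^{-1/4})}\bigl(2^{-\gamma t}+2^{\Delta-9t/10}\bigr)\le2^{\Delta-\gamma t/2}.
\]
Summing over $g\le2nt$ and $t\ge\Delta/2$ proves the lemma.
\end{proof}

\begin{proposition}\label{p:upper}
For $i=1,2$, the number of antichains of subsets of $X$ that are invariant under the permutations of $[k]$ and disjoint from $\E_i$ is at most $2^{(1-(1+o(1))\pi_i)M}$.
\end{proposition}

\begin{proof}
We drop the index $i$. After taking complements when $i=1$, we have to count the antichains in the poset $Q$ of orbits of those $x\subseteq X$ that contain no member of $\T$. Let $Q_j$ be the level of $Q$ formed by the $j$-element sets, and put $\Delta=\lceil2^{n-1.4\tau}\rceil$.

Call $x$ \emph{exceptional} if $|x|\notin[n/3,2n/3]$, or $|x\mathbin\triangle\sigma x|\le4$ for a permutation $\sigma\ne\mathrm{id}$ of $[k]$, or $|T\setminus x|\le2$ for two different $T\in\T$. Such a $\sigma$ moves at least $2^{k-1}$ elements of $X$, so the $\mathbb F_2$-linear map $x\mapsto x\mathbin\triangle\sigma x$ has a kernel of size at most $2^{3n/4}$. Hence the first two conditions hold for at most $2^{(1-c)n}$ sets, with an absolute $c>0$. The third holds for at most $k^{2k}n^42^{n-3\tau/2}$ sets. So there are at most $\Delta/n^3$ exceptional sets.

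We check that Lemma~\ref{l:container} applies to the comparability graph between any two consecutive levels of $Q$, with $V$ the level nearer to $n/2$. If $x$ is not exceptional, then distinct sets within Hamming distance $2$ of $x$ lie in distinct orbits. So the orbit of $x$ has the same degree as $x$ has before taking the quotient, which is at least $n/3-1$. It lies on no $4$-cycle, since two consecutive levels of a Boolean lattice contain none. It remains to choose the edge weights.

For $U=Q_{j+1}$ and $V=Q_j$ with $j\ge n/2$, take $d=j+1$ and all weights $1$. For $U=Q_j$ and $V=Q_{j+1}$ with $j<n/2$, take $d=n-j$, so that the degrees in $V$ are at most $j+1\le d-1$. Put $r(x)=\min_{T\in\T}|T\setminus x|\ge1$, and give the edge $x\subset y$ the weight
\[
\frac d{d-1}\ \text{ if }r(x)=r(y)=1,\qquad\frac34\ \text{ if }r(x)=2,\ r(y)=1,\qquad1\ \text{ otherwise.}
\]
A non-exceptional $x$ with $r(x)=1$ has $d-1$ edges and weight $d$. If $r(x)=2$, it has $d$ edges, two of them of weight $\frac34$. If $r(x)\ge3$, it has weight $d$. A non-exceptional $y$ with $r(y)=1$ has $\tau-1$ edges of weight $\frac34$, so its weight is at most $d-(\tau-1)/4\le d-1$. If $r(y)\ge2$, all its edges have weight $1$. Thus all non-exceptional orbits are regular.

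For $j\le n/2$ and an antichain $\mathcal A$ in the levels up to $j$, let $\partial_j\mathcal A$ be the set of elements of $Q_j$ that are greater than or equal to a member of $\mathcal A$. Let
\[
\Sigma_j=\sum_{\mathcal A}2^{-|\partial_j\mathcal A|},
\]
summed over the antichains lying strictly below level $j$; thus $\Sigma_0=1$. For $S\subseteq Q_j$, there are at most $2^{|S|}\Sigma_j$ antichains $\mathcal A$ in the levels up to $j$ with $\partial_j\mathcal A\subseteq S$: first choose the part $\mathcal A'$ below level $j$, and then a subset of $S\setminus\partial_j\mathcal A'$. Now $\partial_{j+1}\mathcal A=N(B)$, where $B=\partial_j\mathcal A$. Grouping the terms of $\Sigma_{j+1}$ by the pair $(S(B),|N(B)|)$, we get from Lemma~\ref{l:container} that
\[
\Sigma_{j+1}\le\Sigma_j\sum_{(S,g)}2^{|S|-g}\le2^\Delta\Sigma_j .
\]
So $\Sigma_{n/2}\le2^{n\Delta/2}$. The same argument bounds the corresponding sum $\Sigma'_{n/2}$ over the antichains strictly above the middle level.

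The lower and upper parts of an antichain are comparable with disjoint subsets of $Q_{n/2}$, and its middle part avoids both subsets. So the number of antichains of $Q$ is at most
\[
2^{|Q_{n/2}|}\,\Sigma_{n/2}\Sigma'_{n/2}\le2^{|Q_{n/2}|+n\Delta}.
\]
Non-exceptional orbits have size $k!$, so $|Q_{n/2}|\le(1-\pi)M+\Delta$. Finally, $\pi M\ge2^{n-\tau-O(k\log k)}$, whence $(n+1)\Delta=o(\pi M)$.
\end{proof}

\begin{theorem}\label{t:count}
With $\varepsilon_k$ as in \eqref{e:eps}, we have
\[
\log_2|\I(W^k)|=\frac1{k!}\binom{2^k-2}{2^{k-1}-1}\Bigl(1-(1+o(1))\,\varepsilon_k\Bigr)\qquad(k\to\infty).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{p:ideals} we have to count the nonempty ideals $D$ of $\PP_k$. The lower bound follows from Proposition~\ref{p:lower}, since distinct subsets of the antichain, together with $\bot$, generate distinct ideals.

For the upper bound, let $H$ be the matrix with $h$ rows whose columns are all vectors except the constant $1$ vector. Then $H\le A_x$ for $x\in\E_1$, and $A_x\le H$ for $x\in\E_2$. If $H\notin D$, then the minimal sets $x$ with $A_x\in D$ form an invariant antichain disjoint from $\E_1$. If $H\in D$, then the maximal sets $x$ with $A_x\notin D$ form an invariant antichain disjoint from $\E_2$. In each case the antichain determines $D$. Now apply Proposition~\ref{p:upper} and \eqref{e:min}.
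\end{proof}

\section{Concluding remarks}\label{s:concl}

By duality our results hold for the clones of $1$-separating functions as well. Together with \cite{W}, they give the isomorphism type of $\I(\mathcal C)$ for every Boolean clone $\mathcal C$ other than $W^k$ with finite $k$ and its dual.

Three matters remain open. First, Theorem~\ref{t:count} concerns the logarithm. We do not obtain $|\I(W^k)|$ up to a factor $1+o(1)$, as Korshunov \cite{Ko} did for the Dedekind numbers. Second, the isomorphism $\PP\cong\F$ involves choices, and we have no description of the finite subposets $\PP_k$ in terms of $\F$. Third, the zero column is used in each of Lemmas~\ref{l:F1}--\ref{l:F3}, so we have determined the order $\sqsubseteq$ of \cite{W} on $W^\infty$ only, and not on the set of all Boolean functions.

\end{document}
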